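\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Error estimate for the stochastic BGK approximation]{An Error Estimate for the BGK Approximation to Stochastic Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the BGK approximation to a multi-dimensional scalar conservation law with multiplicative noise. The noise may be infinite-dimensional, and its coefficient is an arbitrary Lipschitz function of the position and the unknown. We prove that the model is well posed and converges to the kinetic solution uniformly in time. The $L^1$ error is $O(\eps^{1/2})$ for data in $BV$ and $O(\eps^{\theta/(1+\theta)})$ for data in $B^\theta_{1,\infty}$. The proof also shows that kinetic solutions stay in $BV$ when the noise depends on the position.
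\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which a kinetic relaxation model approaches the stochastically forced conservation law
\begin{equation}\label{scl}
\begin{split}
du+\diver\big(A(u)\big)\,dt&=g(x,u)\cdot dW,\qquad t\in(0,T),\ x\in\T^N,\\
u(0)&=u_0.
\end{split}
\end{equation}
Here $W=(\beta_k)_{k\ge1}$ is a sequence of independent Brownian motions and $g\cdot dW=\sum_kg_k\,d\beta_k$.

For $g=0$, the Bhatnagar--Gross--Krook (BGK) model for \eqref{scl} is due to Perthame and Tadmor \cite{PT}. It is a continuous-time version of Brenier's transport-collapse scheme \cite{Br}. Deterministic approximations of this kind are analysed by Kuznetsov's method \cite{Kuz}, which gives order $1/2$ for data of bounded variation; see \cite{BP,LW}, and \cite{GPS} for transport-collapse with a rough flux.

With noise, well-posedness of \eqref{scl} in every dimension was proved by Debussche and Vovelle \cite{DV}. The corresponding BGK model was introduced by Hofmanov\'a \cite{Hof}. With $a=A'$ and $G^2=\sum_kg_k^2$, it is
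\begin{equation}\label{bgk}
\begin{split}
dF^\eps+a(\xi)\cdot\nabla F^\eps\,dt&=\frac{\ind_{u^\eps>\xi}-F^\eps}{\eps}\,dt-\partial_\xi F^\eps\,g\cdot dW+\frac12\partial_\xi\big(G^2\partial_\xi F^\eps\big)\,dt,\\
F^\eps(0)&=\ind_{u_0^\eps>\xi},\qquad u^\eps=\int_\R\big(F^\eps-\ind_{0>\xi}\big)\,d\xi .
\end{split}
\end{equation}
It is shown in \cite{Hof} that \eqref{bgk} is well posed and that $u^\eps\to u$ in $L^p(\Omega\times[0,T]\times\T^N)$. The noise there is finite-dimensional, the $g_k$ are of class $C^{4,\alpha}$, and either $g(x,0)=0$ or $g$ is bounded. Dotti and Vovelle \cite[Section 5.2]{DoV} recover this convergence from a general theorem, under the same alternative on $g$. Variants of the model are studied in \cite{Ayi,Hof2}. These convergence proofs rest on compactness, and we know of no earlier rate for \eqref{bgk}.

Rates are available for some other approximations of \eqref{scl}. Chen, Ding and Karlsen \cite{CDK} obtain order $1/2$ for vanishing viscosity, and Karlsen and Storr{\o}sten \cite{KS} obtain order $1/3$ for operator splitting. Both results use a $BV$ bound and assume that $g$ does not depend on $x$. For $g=g(x,u)$, even smooth, the estimates in \cite{CDK,DV,KS} give only fractional regularity of order at most $1/2$; the obstacle to a $BV$ bound is described in \cite[Section 2]{CDK}.

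We assume only that $g:\T^N\times\R\to\ell^2$ is Lipschitz. We prove that \eqref{bgk} is well posed and that, for $u_0^\eps=u_0$ of bounded variation and with finite moments,
\[
\E\sup_{t\le T}\|u^\eps(t)-u(t)\|_{L^1}\le C\sqrt\eps .
\]
The same holds for all moments of the error. There is a rate for every modulus of continuity of $u_0$, and convergence holds for data that are merely integrable. We also obtain the $BV$ bound for \eqref{scl} with $x$-dependent noise. We do not claim that the rates are optimal.

Let us describe the difficulty. Kuznetsov's argument doubles the time variable, which is incompatible with adaptedness. The kinetic doubling of variables of \cite{DV} leaves time alone, but it uses that both kinetic functions are nonincreasing in $\xi$, and $F^\eps$ is not. Our main observation is that $F^\eps$ becomes almost monotone after mollification. If $g=0$, then
\[
\Big(\partial_t+a\cdot\nabla+\frac1\eps\Big)\partial_\xi F^\eps=-\frac1\eps\delta_{u^\eps=\xi}-a'(\xi)\cdot\nabla F^\eps .
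\]
The first source has a sign. The second is an $x$-derivative of a locally bounded function and acts for a time of order $\eps$. So a mollification of $\partial_\xi F^\eps$ at scale $\eta$ is bounded above by a multiple of $\eps/\eta$. Proposition \ref{onesided} proves this bound in the presence of noise. We then double the variables as in \cite{DV}, but with the same scale in $x$ and $\xi$. This choice is made possible by a cancellation in the flux term, and it is what yields the $BV$ bound. The representation of $F^\eps$ by stochastic characteristics and the measure $m^\eps$ used below are taken from \cite{Hof}. Uniqueness for Lipschitz coefficients follows the method of DiPerna and Lions \cite{DL}; see \cite{PS} for stochastic equations.

Section \ref{setting} contains the hypotheses and the results. Section \ref{prelim} recalls kinetic solutions and stochastic flows and gives the moment bounds. In Section \ref{existence} we solve \eqref{bgk} and prove the one-sided bound. The error estimate is proved in Section \ref{convergence}.

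\section{Setting and the main result}\label{setting}

Let $\T^N=\R^N/\mathbb Z^N$ and $Z=\T^N\times\R$. Points of $Z$ are written $z=(x,\xi)$ and $z'=(y,\zeta)$. The symbol $\nabla$ is the gradient in $x$, $\la\cdot,\cdot\ra$ is the integral pairing on $Z$, and $\la\xi\ra=(1+\xi^2)^{1/2}$. The $\beta_k$ are Brownian motions on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Initial data are always $\mathcal F_0$-measurable.

We assume that $A\in C^2(\R;\R^N)$ and that, for some $L,r\ge1$,
\begin{gather}
|a(0)|\le L,\qquad |a'(\xi)|\le L\la\xi\ra^r,\label{Ha}\\
|g(x,0)|_{\ell^2}\le L,\qquad |g(z)-g(z')|_{\ell^2}\le L|z-z'|.\label{Hg}
\end{gather}
Only the growth of $a$ is listed in \cite{Hof}. The growth of $a'$ is a standing hypothesis of \cite{DV}, which is used in \cite{Hof} to identify the limit.

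For the error estimate we use the same integrability of the data as \cite{Hof}:
\begin{equation}\label{H0}
\E\|u_0\|_{L^q}^q+\sup_{0<\eps\le1}\E\|u_0^\eps\|_{L^q}^q<\infty\qquad\text{for all }q\in[1,\infty).
\end{equation}
Regularity of $u_0$ is measured by
\[
\varrho_p(\eta)=\sup_{|h|\le\eta}\big\|\,\|u_0(\cdot+h)-u_0\|_{L^1(\T^N)}\big\|_p .
\]
Under \eqref{H0}, $\varrho_p(\eta)\to0$ as $\eta\to0$. Also $\varrho_p(\eta)\le\eta\,\|\,|u_0|_{BV}\|_p$. Kinetic solutions of \eqref{scl} and weak solutions of \eqref{bgk} are defined in Sections \ref{prelim} and \ref{existence}.

\begin{thm}[Hydrodynamic limit with a rate]\label{main}
Assume \eqref{Ha} and \eqref{Hg}. For $\eps\in(0,1]$ and $u_0^\eps\in L^1(\Omega\times\T^N)$, the problem \eqref{bgk} has a unique weak solution $F^\eps$. Assume also \eqref{H0}, let $u$ be the kinetic solution of \eqref{scl}, and put
\[
\mathcal E^\eps=\sup_{t\le T}\big\|F^\eps(t)-\ind_{u(t)>\xi}\big\|_{L^1(Z)}\ \ge\ \sup_{t\le T}\|u^\eps(t)-u(t)\|_{L^1(\T^N)}.
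\]
Then for all $p\in[1,\infty)$ and $0<\eps\le\eta\le1$,
\begin{equation}\label{rate}
\|\mathcal E^\eps\|_p\le C\Big(\big\|\,\|u_0^\eps-u_0\|_{L^1}\big\|_p+\varrho_p(\eta)+\eta+\frac\eps\eta\Big).
\end{equation}
The constant depends only on $p,N,T,L,r$ and the bounds in \eqref{H0}. In particular:
\begin{enumerate}
\item[(i)] If $u_0^\eps\to u_0$ in $L^1(\Omega\times\T^N)$, then for all $p\in[1,\infty)$,
\[
\E\sup_{t\le T}\Big(\big\|F^\eps(t)-\ind_{u(t)>\xi}\big\|_{L^p(Z)}^p+\|u^\eps(t)-u(t)\|_{L^p(\T^N)}^p\Big)\longrightarrow0 .
\]
\item[(ii)] If $u_0^\eps=u_0$ and $\varrho_p(\eta)=O(\eta^\theta)$ with $\theta\in(0,1]$, then $\|\mathcal E^\eps\|_p=O(\eps^{\theta/(1+\theta)})$. This is $O(\sqrt\eps)$ if $|u_0|_{BV}\in L^p(\Omega)$.
\end{enumerate}
\end{thm}

\begin{thm}[Regularity of the limit]\label{reg}
Assume \eqref{Ha}, \eqref{Hg} and $u_0\in L^q(\Omega\times\T^N)$ for all $q<\infty$. For $p\in[1,\infty)$ and $\eta\in(0,1]$, the kinetic solution satisfies
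\begin{gather*}
\Big\|\sup_{t\le T}\sup_{|h|\le\eta}\|u(t,\cdot+h)-u(t)\|_{L^1}\Big\|_p\le C\big(\varrho_p(\eta)+\eta\big),\\
\Big\|\sup_{t\le T}|u(t)|_{BV}\Big\|_p\le C\big(1+\big\|\,|u_0|_{BV}\big\|_p\big),
\end{gather*}
where $C$ depends only on $p,N,T,L,r$ and the moments of $u_0$.
\end{thm}

Corollary \ref{Lone} extends the convergence to data in $L^1(\Omega\times\T^N)$.

Below, $C$ never depends on $\eps$, $\eta$ or a truncation parameter. We fix a smooth even function $\sigma$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and set $\sigma_R(\xi)=\sigma(\xi/R)$. We also fix a smooth radial probability density $\kappa$ on $\R^{N+1}$ which is positive exactly on $\{|z|<1/2\}$. For $\eta\in(0,1]$ put
\[
\kappa_\eta(z)=\eta^{-N-1}\kappa(z/\eta),\qquad b_\eta(z)=\eta^{-N-1}\ind_{|z|\le\eta}.
\]
These kernels are periodized in $x$, and $*$ is convolution on $Z$.

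\section{Preliminary results}\label{prelim}

\subsection{Kinetic formulation and moment bounds}

For a test function $\phi$ on $Z$ let
\[
\cL\phi=a\cdot\nabla\phi+\tfrac12\partial_\xi(G^2\partial_\xi\phi),\qquad \cG\phi=\partial_\xi(g\phi).
\]
By \eqref{Hg}, $|\partial_\xi g|\le L$ a.e., $|g|\le C\la\xi\ra$ and $|\partial_\xi G^2|\le C\la\xi\ra$.

We use the following result of \cite{DV}, in the form given for random data in \cite[Theorem 2.7]{DHV}. Assume \eqref{Ha}, \eqref{Hg} and $u_0\in L^q(\Omega\times\T^N)$ for all $q<\infty$. Then \eqref{scl} has a unique kinetic solution $u$. It is predictable, it belongs to $L^q(\Omega;C([0,T];L^q(\T^N)))$ for all $q<\infty$, and $u(0)=u_0$. There is a random finite measure $m\ge0$ on $[0,T]\times Z$ such that $F=\ind_{u>\xi}$ satisfies
\begin{equation}\label{kin}
\la F(t),\phi\ra=\la F(0),\phi\ra+\int_0^t\la F,\cL\phi\ra\,ds+\int_0^t\la F,\cG\phi\ra\cdot dW-\int_{[0,t]\times Z}\partial_\xi\phi\,dm
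\end{equation}
for every $\phi\in C_c^\infty(Z)$, almost surely for all $t$. (The formulation in \cite{DHV} is weak in time. Continuity of $u$ gives \eqref{kin}.)

The next notion lets us treat kinetic solutions and BGK solutions together.

\begin{defin}
A \emph{dissipative pair} with datum $v_0$ consists of a predictable $[0,1]$-valued function $F$, with weak-$*$ continuous paths in $L^\infty(Z)$ and $F(0)=\ind_{v_0>\xi}$, and a random Radon measure $m\ge0$ on $[0,T]\times Z$. They are required to satisfy \eqref{kin} and, almost surely,
\[
\sup_{t\le T}\|F(t)-\ind_{0>\xi}\|_{L^1}<\infty,\qquad \lim_{\rho\to\infty}\rho^{-1}m\big(\{\rho\le|\xi|\le2\rho\}\big)=0 .
\]
Its \emph{density} is $v=\int_\R(F-\ind_{0>\xi})\,d\xi$.
\end{defin}

We will repeatedly use a standard form of Gronwall's lemma.

\begin{lemma}\label{gron}
Let $Y\ge0$ be a continuous adapted process on $[0,T']$, $T'\le T$, with
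$Y_t\le B+c\int_0^tY\,ds+M_t$. Here $B\ge0$ is a random variable, and $M$ is a continuous local martingale with $M_0=0$ and $d[M]\le c^2Y^2dt$. Then $\|\sup_tY_t\|_p\le C(p,c,T)\|B\|_p$ for all $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
By stopping we may assume that $Y^*_t=\sup_{s\le t}Y_s$ is in $L^p(\Omega)$. The Burkholder--Davis--Gundy and Young inequalities give, for any $\delta>0$,
\[
\E\sup_{s\le t}|M_s|^p\le C\,\E\Big(Y_t^*\int_0^tY\,ds\Big)^{p/2}\le\delta\,\E(Y_t^*)^p+C_\delta\int_0^t\E(Y_s^*)^p\,ds .
\]
Choose $\delta$ small and apply the usual Gronwall lemma.
\end{proof}

\begin{lemma}\label{mom}
Let $(F,m)$ be a dissipative pair with density $v$, whose datum is in $L^q(\Omega\times\T^N)$ for all $q<\infty$. Then for all $p,q\in[1,\infty)$,
\[
\Big\|\sup_{t\le T}\int_Z\la\xi\ra^q|F-\ind_{0>\xi}|\,dz\Big\|_p+\Big\|\sup_{t\le T}\|v(t)\|_{L^q}\Big\|_p+\Big\|\int\la\xi\ra^q\,dm\Big\|_p\le C,
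\]
where $C$ depends only on $p,q,L,T$ and the moments of the datum $v_0$.
\end{lemma}

\begin{proof}
Put $f=F-\ind_{0>\xi}$; it has the sign of $\xi$ and $|f|\le1$. For an integer $j\ge0$ and $R\ge1$ let $\phi=(\xi/\la\xi/R\ra)^{2j+1}$. This function is odd, bounded and increasing. Moreover $|\xi\phi'|+|\xi^2\phi''|\le C|\phi|$, and $\phi',\phi''$ are bounded on $[-1,1]$, uniformly in $R$. Hence
\[
|\cL\phi|+|\cG\phi|\le C\big(|\phi|+\ind_{|\xi|\le1}\big).
\]
Test \eqref{kin} with $\phi\sigma_\rho$, subtract the contribution of $\ind_{0>\xi}$, and let $\rho\to\infty$. The limit is justified by the last two conditions in the definition, since $\cL(\phi\sigma_\rho)$ and $\cG(\phi\sigma_\rho)$ are bounded uniformly in $\rho$. We find that
$Y_t=1+\la|f(t)|,|\phi|\ra+\int_{[0,t]\times Z}\phi'\,dm$ satisfies
\begin{equation}\label{Yeq}
dY=\Big(\la f,\cL\phi\ra+\frac{\phi'(0)}2\int_{\T^N}G^2(x,0)\,dx\Big)dt+\la f,\cG\phi\ra\cdot dW .
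\end{equation}
Both coefficients are bounded by $CY$, and $Y_0\le1+\|v_0\|_{L^{2j+2}}^{2j+2}$. Apply Lemma \ref{gron} and let $R\to\infty$. The cases $j=0$ and $j$ large give the first and third bounds. The second follows from $|v|^q\le q\int|f||\xi|^{q-1}d\xi$, which holds because $f$ has the sign of $\xi$ and $|f|\le1$.
\end{proof}

\subsection{Stochastic flows}\label{flows}

Call $(a,g)$ \emph{regular} if $a$ and $g$ are smooth and compactly supported in $\xi$, and only finitely many $g_k$ are nonzero. In this case the It\^o system
\begin{equation}\label{char}
dx_t=a(\xi_t)\,dt,\qquad d\xi_t=g(x_t,\xi_t)\cdot dW
\end{equation}
generates a flow $\varphi_{s,t}$ of smooth diffeomorphisms of $Z$, continuous in $(s,t)$, whose derivative solves the linearized system \cite[Chapter 4]{Kun}. Let $\psi_{s,t}=\varphi_{s,t}^{-1}$ and let $J_{s,t}$ be the Jacobian determinant of $\varphi_{s,t}$.

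The drift in \eqref{char} is divergence free, and each noise field $(0,g_k)$ has a derivative of rank at most one. It\^o's formula for the determinant therefore gives $dJ=J\,\partial_\xi g(\varphi)\cdot dW$. Consequently
\begin{equation}\label{ito}
d\big[\phi(\varphi_{s,t})J_{s,t}\big]=(\cL\phi)(\varphi_{s,t})J_{s,t}\,dt+(\cG\phi)(\varphi_{s,t})J_{s,t}\cdot dW .
\end{equation}

By truncation and mollification, any $(a,g)$ satisfying \eqref{Ha} and \eqref{Hg} is approximated by regular pairs $(a^n,g^n)$. These satisfy \eqref{Ha} and \eqref{Hg} with $L$ replaced by a fixed multiple of $L$. For each $\phi\in C_c^\infty(Z)$, we have $\cL^n\phi\to\cL\phi$ in $L^1(Z)$ and $\cG^n\phi\to\cG\phi$ in $L^1(Z;\ell^2)$.

\section{Solution of the stochastic BGK model}\label{existence}

Let $H$ and $S$ be bounded predictable functions on $\Omega\times[0,T]\times Z$. We say that $H$ \emph{solves the transport equation} with source $S$ and datum $H_0$ if, for every $\phi\in C_c^\infty(Z)$ and a.e. $(\omega,t)$,
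\begin{equation}\label{tr}
\la H(t),\phi\ra=\la H_0,\phi\ra+\int_0^t\big(\la H,\cL\phi\ra+\la S,\phi\ra\big)ds+\int_0^t\la H,\cG\phi\ra\cdot dW .
\end{equation}
Such an $H$ has a representative with weak-$*$ continuous paths, for which \eqref{tr} holds for all $t$. We always use this representative.

\begin{defin}
A \emph{weak solution} of \eqref{bgk} is a solution $F^\eps$ of the transport equation with source $(\ind_{u^\eps>\xi}-F^\eps)/\eps$ and datum $\ind_{u_0^\eps>\xi}$, such that $F^\eps-\ind_{0>\xi}\in L^1(\Omega\times(0,T)\times Z)$. Here $u^\eps$ is given by \eqref{bgk}.
\end{defin}

\begin{thm}\label{wp}
For $u_0^\eps\in L^1(\Omega\times\T^N)$, the problem \eqref{bgk} has a unique weak solution. It satisfies $0\le F^\eps\le1$ and $\E\sup_t\|F^\eps(t)-\ind_{0>\xi}\|_{L^1}<\infty$. If $\tilde F^\eps$ is the solution with datum $\tilde u_0^\eps$, then
\begin{equation}\label{stab}
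\E\sup_{t\le T}\|F^\eps(t)-\tilde F^\eps(t)\|_{L^1}\le C\,\E\|u_0^\eps-\tilde u_0^\eps\|_{L^1}.
\end{equation}
\end{thm}

We first solve the problem in which the density in the source is prescribed.

\subsection{The linear problem}

For $R\ge1$ let $w_R(\xi)=\la\xi/R\ra^{-2}$. Then $|\cL w_R|+|\cG w_R|\le Cw_R$.

\begin{lemma}\label{kato}
If $H$ solves the transport equation with source $S$, then for $t\le T$,
\[
\E\sup_{s\le t}\la|H(s)|,w_R\ra\le C\,\E\Big[\la|H_0|,w_R\ra+\int_0^t\la\sgn(H)S,w_R\ra^+\,ds\Big].
\]
\end{lemma}

\begin{proof}
Let $H_\eta=\kappa_\eta*H$ and define $e_1,e_2,e_3$ by
\begin{gather*}
\kappa_\eta*(a\cdot\nabla H)=a\cdot\nabla H_\eta+e_1,\qquad \kappa_\eta*(g\,\partial_\xi H)=g\,\partial_\xi H_\eta+e_2,\\
\kappa_\eta*(G^2\partial_\xi H)=G^2\partial_\xi H_\eta+2g\cdot e_2+e_3 .
\end{gather*}
With $\delta H=H(z')-H(z)$, these are
\begin{align*}
e_1(z)&=\int(a(\zeta)-a(\xi))\cdot\nabla\kappa_\eta(z-z')\,\delta H\,dz',\\
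e_2(z)&=-\int\partial_\zeta\big[(g(z')-g(z))\kappa_\eta(z-z')\big]\,\delta H\,dz',\\
e_3(z)&=-\int\partial_\zeta\big[|g(z')-g(z)|^2\kappa_\eta(z-z')\big]\,\delta H\,dz'.
\end{align*}
On compact sets, each of $|e_1|$, $|e_2|$, $|e_3|/\eta$ and $\eta|\partial_\xi H_\eta|$ is thus at most a constant times $\int b_\eta(z-z')|\delta H|\,dz'$. This quantity is bounded and tends to $0$ in $L^2_{\rm loc}(Z)$.

Let $\Gamma$ be smooth and $\phi=\phi(\xi)\in C_c^\infty(\R)$. Apply It\^o's formula to $\Gamma(H_\eta(t,z))$, integrate against $\phi$, and integrate by parts. The terms $\Gamma''G^2|\partial_\xi H_\eta|^2$ and $\Gamma''\partial_\xi H_\eta\,g\cdot e_2$ cancel, and we obtain
\begin{align*}
d\la\Gamma(H_\eta),\phi\ra={}&\Big[\la\Gamma(H_\eta),\cL\phi\ra+\la\Gamma'(H_\eta)(\kappa_\eta*S-e_1),\phi\ra\\
&\quad-\tfrac12\la\Gamma'(H_\eta)(2g\cdot e_2+e_3),\phi'\ra\\
&\quad+\tfrac12\la\Gamma''(H_\eta)(|e_2|^2-e_3\partial_\xi H_\eta),\phi\ra\Big]dt\\
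&+\Big[\la\Gamma(H_\eta),\cG\phi\ra-\la\Gamma'(H_\eta)e_2,\phi\ra\Big]\cdot dW .
\end{align*}
All terms containing an $e_i$ vanish as $\eta\to0$. Next take $\Gamma(h)=(h^2+\delta^2)^{1/2}$ with $\delta\to0$, and then $\phi=w_R\sigma_\rho$ with $\rho\to\infty$. By dominated convergence,
\[
d\la|H|,w_R\ra=\big(\la|H|,\cL w_R\ra+\la\sgn(H)S,w_R\ra\big)dt+\la|H|,\cG w_R\ra\cdot dW .
\]
Lemma \ref{gron} concludes the proof.
\end{proof}

\begin{prop}\label{lin}
Let $v(t,x)$ be predictable and let $v_0(x)$ be $\mathcal F_0$-measurable. The transport equation with source $(\ind_{v>\xi}-F)/\eps$ and datum $\ind_{v_0>\xi}$ has a unique solution $F$, and $0\le F\le1$. It is the weak-$*$ limit of the solutions for the regular coefficients $(a^n,g^n)$. For regular coefficients,
\begin{equation}\label{duh}
F(t)=\int_{[0,t]}X_s\circ\psi_{s,t}\,\mu_t(ds),\qquad \mu_t=e^{-t/\eps}\delta_0+\eps^{-1}e^{-(t-s)/\eps}\,ds,
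\end{equation}
where $X_0=\ind_{v_0>\xi}$ and $X_s=\ind_{v(s)>\xi}$ for $s>0$.
\end{prop}

\begin{proof}
The difference $H$ of two solutions has source $-H/\eps$, so it vanishes by Lemma \ref{kato}.

Suppose the coefficients are regular. We have $\la X_s\circ\psi_{s,t},\phi\ra=\la X_s,\phi(\varphi_{s,t})J_{s,t}\ra$. By \eqref{ito} and the stochastic Fubini theorem, $X_s\circ\psi_{s,t}$ solves the transport equation without source on $[s,T]$. Hence \eqref{duh} is a solution, by Duhamel's principle. It takes values in $[0,1]$ because $\mu_t$ is a probability measure.

In general, let $F$ be a weak-$*$ limit point of the solutions $F^n$ for $(a^n,g^n)$. It is predictable and $[0,1]$-valued. The integrands in \eqref{tr} converge weakly in $L^2(\Omega\times(0,T))$. The Lebesgue and It\^o integrals are bounded linear operators on predictable $L^2$ processes, hence weakly continuous. So $F$ is a solution, and by uniqueness the whole sequence converges.
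\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Let $\mathcal X$ be the space of predictable functions in $L^1(\Omega\times(0,T)\times\T^N)$. For $v\in\mathcal X$, let $F$ be given by Proposition \ref{lin} with $v_0=u_0^\eps$, and let $f=F-\ind_{0>\xi}$.

Test the equation with $\phi=\xi\la\xi\ra^{-1}w_R$. This is allowed because $F$ is bounded and $|\phi|+|\cL\phi|+|\cG\phi|\le Cw_R$. The process $Y=1+\la|f|,|\phi|\ra$ satisfies \eqref{Yeq} with the additional drift
$\eps^{-1}\la\ind_{v>\xi}-F,\phi\ra\le\eps^{-1}\|v\|_{L^1}$. Also $\la|f|,w_R\ra\le CY$. Lemma \ref{gron} and $R\to\infty$ give $\E\sup_t\|f(t)\|_{L^1}<\infty$. Therefore $\mathcal Kv=\int f\,d\xi$ belongs to $\mathcal X$.

Let $F,\tilde F$ correspond to $v,\tilde v$. The source $S$ of $H=F-\tilde F$ satisfies
\begin{equation}\label{src}
\la\sgn(H)S,w_R\ra\le\eps^{-1}\big(\|v-\tilde v\|_{L^1}-\la|H|,w_R\ra\big).
\end{equation}
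Lemma \ref{kato} and $R\to\infty$ give
\[
\E\|\mathcal Kv(t)-\mathcal K\tilde v(t)\|_{L^1}\le C\eps^{-1}\int_0^t\E\|v-\tilde v\|_{L^1}\,ds .
\]
So a power of $\mathcal K$ is a contraction, and its fixed point yields a weak solution with the stated bounds.

For any two weak solutions, \eqref{src} holds with their densities, and $\|v-\tilde v\|_{L^1}\le\|H\|_{L^1}$. The right side of \eqref{src} is then at most $\eps^{-1}\la|H|,1-w_R\ra$. This tends to $0$ in $L^1(\Omega\times(0,T))$ as $R\to\infty$. Lemma \ref{kato} now gives \eqref{stab}, and with it uniqueness.
\end{proof}

\subsection{Further properties of the solution}

Define
\[
m^\eps(t,x,\xi)=\frac1\eps\int_{-\infty}^\xi\big(\ind_{u^\eps>\zeta}-F^\eps(t,x,\zeta)\big)\,d\zeta .
\]
As a function of $\xi$, it is nondecreasing up to $u^\eps$, nonincreasing afterwards, and tends to $0$ at $\pm\infty$. Thus $0\le m^\eps\le2\eps^{-1}\int|F^\eps-\ind_{0>\xi}|\,d\xi$. It follows that $(F^\eps,m^\eps\,dt\,dz)$ is a dissipative pair; the condition on large $\xi$ holds by dominated convergence. Under \eqref{H0}, Lemma \ref{mom} applies to it uniformly in $\eps$.

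\begin{lemma}\label{equi}
Under \eqref{H0}, for all $p\in[1,\infty)$,
\[
\Big\|\int_0^T\!\!\int_Z\la\xi\ra^r|F^\eps-\ind_{u^\eps>\xi}|\,dz\,dt\Big\|_p\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Fix $(\omega,t,x)$ and let $M=\eps m^\eps$. Then $|M'|=|F^\eps-\ind_{u^\eps>\xi}|\le1$, so $M(u^\eps)^2\le\int M\,d\xi$. Integrating by parts on each side of $u^\eps$ gives
\[
\int\la\xi\ra^r|M'|\,d\xi\le2\la u^\eps\ra^rM(u^\eps)+r\int\la\xi\ra^rM\,d\xi .
\]
The integral in the statement is therefore at most
\[
2\|\la u^\eps\ra^r\|_{L^2((0,T)\times\T^N)}\Big(\eps\int dm^\eps\Big)^{1/2}+r\eps\int\la\xi\ra^r\,dm^\eps .
\]
Apply Lemma \ref{mom}.
\end{proof}

We now prove the approximate monotonicity announced in the introduction.

\begin{prop}\label{onesided}
Let $F$ be as in Proposition \ref{lin}; in particular, $F$ may be $F^\eps$. For $0<\eps\le\eta\le1$ let
\[
\Theta=\sup_{t\le T}\,\sup_{z\in Z}\,\la\xi\ra^{-8r-1}\big(\partial_\xi\kappa_\eta*F(t)\big)^+(z).
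\]
Then $\|\Theta\|_p\le C\eps/\eta$ for all $p\in[1,\infty)$, where $C$ depends only on $p,N,T,L,r$.
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} By continuity, the supremum in $t$ is an essential supremum. The map $F\mapsto\|\Theta\|_p$ is convex. By Fatou's lemma, it is lower semicontinuous under a.e. convergence of $[0,1]$-valued functions. By Mazur's lemma and Proposition \ref{lin}, we may therefore assume that $(a,g)$ is regular.

For $R\ge1$ let $\Theta_R$ be the supremum of $(\partial_\xi\kappa_\eta*F(t))^+$ over $t\le T$ and $|\xi|\le R$. After summation over dyadic $R$, it suffices to prove
\begin{equation}\label{goal}
\|\Theta_R\|_p\le CR^{8r}\eps/\eta .
\end{equation}
Since $\Theta_R\le C/\eta$, we may assume that $R^r\le\eps^{-1/8}$.

\emph{Step 2: short characteristics.} Let $\hat\varphi$ and $\hat\psi$ be the flow and inverse flow of $\hat a=a\sigma_{4R}$, $\hat g=g\sigma_{4R}$. They are the identity outside $Z_R=\T^N\times[-8R,8R]$. We have
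\[
|\hat a'|\le\Lambda:=C_1R^r,\qquad|\hat g|\le CR,\qquad\operatorname{Lip}\hat g\le C,
\]
with a constant $C_1\ge1$. Put $\tau=\eps^{3/4}$, so that $\Lambda\tau\le C$.

Fix $s$ and $z_0=(x_0,\xi_0)\in Z_R$. Write $(x_t,\xi_t)=\hat\varphi_{s,t}(z_0)$, let $J_t$ be the Jacobian of $\hat\varphi_{s,t}$ at $z_0$, and set $P_t=\partial_{\xi_0}x_t$, $Q_t=\partial_{\xi_0}\xi_t$. Then $P_s=0$, $Q_s=J_s=1$, and
\[
dP=\hat a'Q\,dt,\qquad dQ=(Q\,\partial_\xi\hat g+P\cdot\nabla\hat g)\cdot dW,\qquad dJ=J\,\partial_\xi\hat g\cdot dW .
\]
Let $[\![Y]\!]_q$ denote the $L^q(\Omega)$ norm of the supremum of $|Y_t|$ over $s\le t\le(s+\tau)\wedge T$. On this interval $\sup|P|\le\Lambda\tau\sup|Q|$. The Burkholder--Davis--Gundy and Gronwall inequalities give, for every $q\ge2$,
\begin{gather*}
[\![Q-1]\!]_q+[\![J-1]\!]_q\le C_q\tau^{1/2},\qquad[\![P]\!]_q\le C_q\Lambda\tau,\qquad[\![\xi_\cdot-\xi_0]\!]_q\le C_qR\tau^{1/2},\\
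[\![Q-J]\!]_q\le C_q\tau^{1/2}[\![P]\!]_q\le C_q\Lambda\eps^{9/8}.
\end{gather*}
Let $\Omega_{s,z_0}$ be the event that, throughout the interval,
\[
|Q_t-1|\le1,\qquad|J_t-1|\le\tfrac12,\qquad|Q_t-J_t|\le\Lambda\eps,\qquad|\xi_t-\xi_0|\le R .
\]
By Markov's inequality, its complement has probability at most $C_q\eps^{q/8}$ for every $q\geq 2$. Hence
$\pi_s(z_0)=\ind_{\Omega_{s,z_0}^c}\sup_t(|P_t|+|Q_t|+J_t)$ satisfies
\begin{equation}\label{pi}
\|\pi_s(z_0)\|_p\le C_{p,q}\,\eps^q\qquad\text{for every }q,
\end{equation}
uniformly in $s$ and $z_0$. On $\Omega_{s,z_0}$ we have $|P_t|\le2\Lambda(t-s)$ and $J_t\ge1/2$. So in all cases
\begin{equation}\label{PQ}
|P_t|+|Q_t-J_t|\le4\Lambda(t-s+\eps)J_t+\pi_s(z_0).
\end{equation}

\emph{Step 3: one term of \eqref{duh}.} Let $0\le t-s\le\tau$ and $|\xi|\le R$. Put $K(z')=\kappa_\eta(z-z')$. It is supported in $\{|\zeta|\le2R\}$, and its full gradient $DK$ satisfies $\|DK\|_{L^1}\le C/\eta$ and $\|DK\|_{L^\infty}\le C\eta^{-N-2}$. We must bound from above
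\[
\partial_\xi\kappa_\eta*(X_s\circ\psi_{s,t})(z)=-\la X_s\circ\psi_{s,t},\partial_\zeta K\ra .
\]

Suppose that $z'=\hat\varphi_{s,t}(z_0)$ lies in the support of $K$ and that $\Omega_{s,z_0}$ occurs. Then the path stays in $\{|\xi|\le4R\}$ during $[s,t]$, where the two sets of coefficients agree. By pathwise uniqueness, $\varphi_{s,t}(z_0)=z'$, that is, $\psi_{s,t}(z')=\hat\psi_{s,t}(z')$. By Fubini's theorem this holds almost surely, for all $t$, for a.e. $z_0$, and for $s=0$ and a.e. $s$. A change of variables gives
\begin{equation}\label{swap}
\big|\la X_s\circ\psi_{s,t}-X_s\circ\hat\psi_{s,t},\partial_\zeta K\ra\big|\le C\eta^{-N-2}\int_{Z_R}\pi_s\,dz_0 .
\end{equation}

Next, by the chain rule,
\[
-(\partial_\zeta K)(\hat\varphi_{s,t})J_t=-\partial_{\xi_0}\big[K\circ\hat\varphi_{s,t}\big]+(\nabla_yK)(\hat\varphi_{s,t})\cdot P_t+(\partial_\zeta K)(\hat\varphi_{s,t})(Q_t-J_t).
\]
Multiply by $X_s(z_0)$ and integrate in $z_0$. The first term on the right contributes a nonpositive amount, since $K\ge0$ and $X_s$ is nonincreasing in $\xi_0$. For the other two terms we use $0\le X_s\le1$, \eqref{PQ}, and $\int|DK|(\hat\varphi_{s,t})J_t\,dz_0=\|DK\|_{L^1}$. Together with \eqref{swap}, this yields
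\[
\partial_\xi\kappa_\eta*(X_s\circ\psi_{s,t})(z)\le\frac{C\Lambda(t-s+\eps)}\eta+C\eta^{-N-2}\int_{Z_R}\pi_s\,dz_0 .
\]

\emph{Step 4: integration in $s$.} We have $\int(t-s)\,\mu_t(ds)\le\eps$ and $\mu_t\le\delta_0+\eps^{-1}ds$. The times $s<t-\tau$ have $\mu_t$-measure at most $e^{-\tau/\eps}\le C\eps$, and for them we use the bound $C/\eta$. Hence
\[
\Theta_R\le\frac{C\Lambda\eps}\eta+C\eta^{-N-2}\int_{Z_R}\Big(\pi_0+\frac1\eps\int_0^T\pi_s\,ds\Big)dz_0 .
\]
Since $\eta\ge\eps$ and $R\le\eps^{-1/8}$, \eqref{pi} with $q=N+5$ bounds the last term by $C\eps$ in $L^p(\Omega)$. This proves \eqref{goal}.
\end{proof}

\section{Convergence of the BGK approximation}\label{convergence}

For $\alpha,\alpha'\in[0,1]$ let $D(\alpha,\alpha')=\alpha(1-\alpha')+(1-\alpha)\alpha'$. For a kernel $k\ge0$ and functions $F,F':Z\to[0,1]$ set
\[
I[k](F,F')=\iint k(z-z')D\big(F(z),F'(z')\big)\,dz\,dz',\qquad I_\eta=I[\kappa_\eta].
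\]
This single quantity controls all the distances we need.

\begin{lemma}\label{chain}
For $\eta\in(0,1]$,
\[
I[b_\eta](F,F')+\|F-F'\|_{L^1}+\sup_{|h|\le\eta}\|F'(\cdot+h)-F'\|_{L^1}\le C\,I_\eta(F,F').
\]
\end{lemma}

\begin{proof}
$D(\alpha,\alpha')$ is the probability that two independent Bernoulli variables with means $\alpha,\alpha'$ differ. Therefore
\[
|\alpha-\alpha''|\le D(\alpha,\alpha'')\le D(\alpha,\alpha')+D(\alpha',\alpha'').
\]
For even probability densities $k_1,k_2$, integration against $k_1(z-z')k_2(z'-z'')$ gives
\[
I[k_1*k_2](F,F'')\le I[k_1](F,F')+I[k_2](F',F'').
\]
Writing $I=I_\eta(F,F')$, we deduce
\[
I[\kappa_\eta*\kappa_\eta](F',F')\le2I,\qquad I[\kappa_\eta*\kappa_\eta*\kappa_\eta](F,F')\le3I .
\]
By the positivity of $\kappa$, we have $\kappa_\eta\le C\kappa_\eta*\kappa_\eta$ and $b_\eta\le C\kappa_\eta*\kappa_\eta*\kappa_\eta$. This bounds the first term. It also bounds the second, since $\|F-F'\|_{L^1}\le I+I_\eta(F',F')$.

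Finally, for $|h|\le\eta/2$, integrate
\[
|F'(z+h)-F'(z)|\le D(F'(z+h),F(z'))+D(F(z'),F'(z))
\]
against $\kappa_\eta(z-z')$ and use $\kappa_\eta(\cdot-h)\le Cb_\eta$. The case $|h|\le\eta$ follows in two steps.
\end{proof}

\begin{prop}\label{doubling}
Let $(F,m)$ and $(F',m')$ be dissipative pairs with densities $v,v'$ and with data in $L^q(\Omega\times\T^N)$ for all $q<\infty$. Let $I(t)=I_\eta(F(t),F'(t))$ and
\begin{align*}
B_1&=\int_0^T\!\!\int_Z\la\xi\ra^r\big(|F-\ind_{v>\xi}|+|F'-\ind_{v'>\xi}|\big)\,dz\,dt,\\
B_2&=\int(\partial_\xi\kappa_\eta*F)^+\,dm'+\int(\partial_\xi\kappa_\eta*F')^+\,dm .
\end{align*}
Then for $p\in[1,\infty)$ and $\eta\in(0,1]$,
\[
\Big\|\sup_{t\le T}I(t)\Big\|_p\le C\big(\|I(0)\|_p+\eta+\|B_1\|_p+\|B_2\|_p\big),
\]
where $C$ depends only on $p,N,T,L,r$ and the moments of the data.
\end{prop}

\begin{proof}
\emph{Step 1: the equation for $I$.} Let $\mathbf D=D(F(t,z),F'(t,z'))$, and let $\cL',\cG'$ be the operators $\cL,\cG$ acting on $z'$. The functions $1-F$ and $1-F'$ satisfy \eqref{kin} with $-m$ and $-m'$. For $\Psi=\phi_1(z)\phi_2(z')$, the product rule for continuous semimartingales gives
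\begin{align*}
d\iint\mathbf D\Psi={}&\iint\mathbf D\,(\cL+\cL'+\cG\cdot\cG')\Psi\,dt+\iint\mathbf D\,(\cG+\cG')\Psi\cdot dW\\
&-\iint(1-2F'(z'))\,\partial_\xi\Psi\,dz'\,m(dt,dz)\\
&-\iint(1-2F(z))\,\partial_\zeta\Psi\,dz\,m'(dt,dz').
\end{align*}
By density this holds for all $\Psi\in C_c^\infty(Z\times Z)$. Take $\Psi=\kappa_\eta(z-z')\sigma_\rho(\xi)$ and let $\rho\to\infty$. For $|\xi-\zeta|\le1$ we have
\[
\mathbf D\le|F(z)-\ind_{0>\xi}|+|F'(z')-\ind_{0>\zeta}|+\ind_{|\xi|\le1}.
\]
So Lemma \ref{mom} and dominated convergence justify the limit.

For $\Psi=\kappa_\eta(z-z')$ we have $\partial_\xi\Psi=-\partial_\zeta\Psi$. Hence
\begin{align*}
(\cL+\cL'+\cG\cdot\cG')\Psi&=\gamma-\tfrac12\partial_\xi\partial_\zeta\big(|g(z)-g(z')|^2\Psi\big),\\
(\cG+\cG')\Psi&=(g(z)-g(z'))\partial_\xi\Psi+\big(\partial_\xi g(z)+\partial_\zeta g(z')\big)\Psi,
\end{align*}
where $\gamma=(a(\xi)-a(\zeta))\cdot\nabla\kappa_\eta(z-z')$. Note that
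$\partial_\xi\partial_\zeta|g(z)-g(z')|^2=-2\partial_\xi g(z)\cdot\partial_\zeta g(z')$ involves only first derivatives of $g$. By \eqref{Hg}, all the terms containing $g$ are thus bounded by $Cb_\eta(z-z')$. By Lemma \ref{chain}, their integrals against $\mathbf D$ are bounded by $CI$.

Since $\int\partial_\xi\kappa_\eta=0$ and $\kappa_\eta$ is even, the two measure terms equal
\[
2\int_{[0,t]\times Z}\partial_\xi\kappa_\eta*F'\,dm+2\int_{[0,t]\times Z}\partial_\xi\kappa_\eta*F\,dm'\le2B_2 .
\]
Altogether, $I$ is continuous and
\begin{equation}\label{Iineq}
I(t)\le I(0)+2B_2+\int_0^T\Big|\iint\mathbf D\gamma\Big|\,ds+C\int_0^tI\,ds+M_t,
\end{equation}
where $M$ is a continuous local martingale with $d[M]\le CI^2dt$.

\emph{Step 2: the flux term.} By \eqref{Ha},
\[
|\gamma|\le C\min\big(\la\xi\ra^r,\la\zeta\ra^r\big)\,b_\eta(z-z').
\]
The function $D$ is $1$-Lipschitz in each variable. So, at the cost of $CB_1$ in \eqref{Iineq}, we may replace $\mathbf D$ by
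\[
\mathbf D_0(\xi,\zeta)=\big|\ind_{v(x)>\xi}-\ind_{v'(y)>\zeta}\big| .
\]
Fix $x$ and $y$. Because $\kappa$ is radial, $\gamma$ changes sign when $\xi$ and $\zeta$ are exchanged. Therefore
\[
\iint\mathbf D_0\gamma\,d\xi\,d\zeta=\frac12\iint\big(\mathbf D_0(\xi,\zeta)-\mathbf D_0(\zeta,\xi)\big)\gamma\,d\xi\,d\zeta .
\]
The difference on the right vanishes unless $v(x)$ or $v'(y)$ lies between $\xi$ and $\zeta$. Within $\{|\xi-\zeta|\le\eta\}$, this confines $(\xi,\zeta)$ to two squares of side $2\eta$, centred at $(v(x),v(x))$ and $(v'(y),v'(y))$. Consequently
\[
\Big|\iint\mathbf D_0\gamma\,d\xi\,d\zeta\Big|\le C\eta^{1-N}\big(\la v(x)\ra^r+\la v'(y)\ra^r\big)\ind_{|x-y|\le\eta}.
\]
Integrating in $x$, $y$ and time, we obtain
\[
\int_0^T\Big|\iint\mathbf D\gamma\Big|\,ds\le CB_1+C\eta\int_0^T\!\!\int_{\T^N}\big(\la v\ra^r+\la v'\ra^r\big)\,dx\,ds .
\]
Insert this in \eqref{Iineq} and apply Lemmas \ref{gron} and \ref{mom}.
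\end{proof}

If the two data are $v_0$ and $u_0$, then
\[
I(0)=\iint\kappa_\eta(h,\lambda)\,\|v_0-u_0(\cdot-h)-\lambda\|_{L^1(\T^N)}\,dh\,d\lambda .
\]
By Minkowski's inequality,
\begin{equation}\label{init}
\|I(0)\|_p\le\big\|\,\|v_0-u_0\|_{L^1}\big\|_p+\varrho_p(\eta)+\eta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are in Theorem \ref{wp}. Apply Proposition \ref{doubling} to $(F^\eps,m^\eps)$ and to $(\ind_{u>\xi},m)$, where $m$ is the kinetic measure of $u$. By Lemma \ref{equi},
\[
\|B_1\|_p\le C\sqrt\eps\le C(\eta+\eps/\eta).
\]
Since $\partial_\xi\kappa_\eta*\ind_{u>\xi}\le0$, the measure $m^\eps$ does not contribute to $B_2$. Proposition \ref{onesided} and Lemma \ref{mom} then give
\[
\|B_2\|_p\le\|\Theta\|_{2p}\,\Big\|\int\la\xi\ra^{8r+1}\,dm\Big\|_{2p}\le C\eps/\eta .
\]
By Lemma \ref{chain}, $\mathcal E^\eps\le C\sup_tI(t)$. Together with \eqref{init}, this proves \eqref{rate}.

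For (i), take $\eta=\sqrt\eps$ to get $\E\,\mathcal E^\eps\to0$. The first term in (i) is at most $\mathcal E^\eps$, because $|F^\eps-\ind_{u>\xi}|\le1$. For the second term use
\[
\|u^\eps-u\|_{L^p}^p\le\|u^\eps-u\|_{L^1}^{1/2}\|u^\eps-u\|_{L^{2p-1}}^{p-1/2},
\]
the Cauchy--Schwarz inequality and Lemma \ref{mom}. For (ii), take $\eta=\eps^{1/(1+\theta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Apply Proposition \ref{doubling} with both pairs equal to $(\ind_{u>\xi},m)$. Then $B_1=B_2=0$, so $\|\sup_tI(t)\|_p\le C(\varrho_p(\eta)+\eta)$ by \eqref{init}. Lemma \ref{chain}, with translations in $x$, gives the first estimate. For the second, use
\[
|u(t)|_{BV}\le C\liminf_{\eta\to0}\,\eta^{-1}\sup_{|h|\le\eta}\|u(t,\cdot+h)-u(t)\|_{L^1},
\]
the bound $\varrho_p(\eta)\le\eta\,\|\,|u_0|_{BV}\|_p$, and Fatou's lemma.
\end{proof}

We finish with integrable data. The $L^1$ theory of the limit equation itself is developed in \cite{GH}; it is not needed here.

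\begin{cor}\label{Lone}
Assume \eqref{Ha} and \eqref{Hg}. The map sending $u_0$ to the kinetic solution has a unique Lipschitz extension from the $\mathcal F_0$-measurable elements of $L^1(\Omega\times\T^N)$ to $L^1(\Omega;C([0,T];L^1(\T^N)))$. If $u_0^\eps\to u_0$ in $L^1(\Omega\times\T^N)$ and $u$ is the image of $u_0$, then
\[
\E\sup_{t\le T}\big\|F^\eps(t)-\ind_{u(t)>\xi}\big\|_{L^1(Z)}\longrightarrow0 .
\]
\end{cor}

\begin{proof}
For data with all moments, let $\eps\to0$ in \eqref{stab} using Theorem \ref{main}. This gives the Lipschitz bound, and such data are dense.

Let $u_{0,n}$ be the truncation of $u_0$ at height $n$. Compare $F^\eps$ with the BGK solution issued from $u_{0,n}$. By \eqref{stab}, Theorem \ref{main} and the Lipschitz bound, the upper limit of the expression in the statement is at most $C\,\E\|u_0-u_{0,n}\|_{L^1}$. Let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

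\bibitem{Ayi} N. Ayi, \emph{High-field limit from a stochastic BGK model to a scalar conservation law with stochastic forcing}, arXiv:1601.05547.

\bibitem{BP} F. Bouchut, B. Perthame, \emph{Kru\v zkov's estimates for scalar conservation laws revisited}, Trans. Amer. Math. Soc. 350 (1998), 2847--2870.

\bibitem{Br} Y. Brenier, \emph{Averaged multivalued solutions for scalar conservation laws}, SIAM J. Numer. Anal. 21 (1984), 1013--1037.

\bibitem{CDK} G.-Q. Chen, Q. Ding, K. H. Karlsen, \emph{On nonlinear stochastic balance laws}, Arch. Ration. Mech. Anal. 204 (2012), 707--743.

\bibitem{DHV} A. Debussche, M. Hofmanov\'a, J. Vovelle, \emph{Degenerate parabolic stochastic partial differential equations: quasilinear case}, Ann. Probab. 44 (2016), 1916--1955.

\bibitem{DV} A. Debussche, J. Vovelle, \emph{Scalar conservation laws with stochastic forcing}, J. Funct. Anal. 259 (2010), 1014--1042; revised version, arXiv:1001.5415.

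\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DoV} S. Dotti, J. Vovelle, \emph{Convergence of approximations to stochastic scalar conservation laws}, Arch. Ration. Mech. Anal. 230 (2018), 539--591; arXiv:1611.00984.

\bibitem{GH} B. Gess, M. Hofmanov\'a, \emph{Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE}, Ann. Probab. 46 (2018), 2495--2544.

\bibitem{GPS} B. Gess, B. Perthame, P. E. Souganidis, \emph{Semi-discretization for stochastic scalar conservation laws with multiple rough fluxes}, SIAM J. Numer. Anal. 54 (2016), 2187--2209.

\bibitem{Hof} M. Hofmanov\'a, \emph{A Bhatnagar--Gross--Krook approximation to stochastic scalar conservation laws}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), 1500--1528; arXiv:1305.6450.

\bibitem{Hof2} M. Hofmanov\'a, \emph{Scalar conservation laws with rough flux and stochastic forcing}, arXiv:1503.03631.

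\bibitem{KS} K. H. Karlsen, E. B. Storr{\o}sten, \emph{Analysis of a splitting method for stochastic balance laws}, IMA J. Numer. Anal. 38 (2018), 1--56.

\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{Kuz} N. N. Kuznetsov, \emph{Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation}, USSR Comput. Math. Math. Phys. 16 (1976), 105--119.

\bibitem{LW} H. Liu, G. Warnecke, \emph{Convergence rates for relaxation schemes approximating conservation laws}, SIAM J. Numer. Anal. 37 (2000), 1316--1337.

\bibitem{PT} B. Perthame, E. Tadmor, \emph{A kinetic equation with kinetic entropy functions for scalar conservation laws}, Comm. Math. Phys. 136 (1991), 501--517.

\bibitem{PS} S. Punshon-Smith, \emph{Renormalized solutions to stochastic continuity equations with rough coefficients}, arXiv:1710.06041.

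\end{thebibliography}
\end{document}
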